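# The critical bottleneck of neural networks that emulate quantum gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how narrow a neural network can be if it has to emulate a quantum gate on all density matrices of $Q$ qubits. The layers before and after the bottleneck may be arbitrary continuous maps. For $d=2^Q$ and Frobenius error $\varepsilon\ge d^{-1/2}$, the critical number of neurons is $2d/\varepsilon^2-1/\varepsilon^4$, up to an additive term of at most $6d$. For smaller errors it is exactly $d^2-1$. The optimal network gives different states the same code, but confines these states to a small ball. We also consider networks whose gates act directly on the bottleneck, so that chains of any length accumulate no error. We find their critical width up to a relative correction of order $Q/2^Q$. For $1\ll\varepsilon^{-2}\ll d$ it is asymptotically twice that of a single gate.

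## Introduction

How many neurons does the information have to pass through when a classical network emulates a quantum gate? How much is saved if the neurons are nonlinear and a small error is tolerated? Does a long chain of gates need a wider network than a single one? Pehle, Meier, Oberthaler and Wetterich [1] trained linear networks to perform two-qubit gates and concatenated them into long chains. They found numerically that learning fails below a bottleneck of 15 neurons, the number of real parameters of the density matrix.

In this letter we answer these questions for any number of qubits and for arbitrary continuous networks. Let $m(\varepsilon)$ be the smallest bottleneck that allows a worst-case Frobenius error $\varepsilon\le1$. With $d=2^Q$ and $R=\min(d,\varepsilon^{-2})$ we prove

$$
R(2d-R)-6d\;\le\; m(\varepsilon)\;\le\; R(2d-R)+R+1 . \tag{1}
$$

The relative uncertainty is $O(1/R)$, uniformly in $Q$. Equation (1) thus fixes the whole crossover from $2d/\varepsilon^2$ to $d^2$. For $\varepsilon<d^{-1/2}$ one has exactly $m(\varepsilon)=d^2-1$.

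For chains we consider *closed* networks, in which each gate maps the code of a state to the code of the transformed state. Let $r$ be the largest integer with $1\le r\le d/2$ and $1/r-1/d>\varepsilon^2$. The critical width of closed networks obeys

$$
4r(d-r)-2rQ-1\;\le\; m_c(\varepsilon)\;\le\;4r(d-r). \tag{2}
$$

If there is no such $r$, then $m_c=0$.

The direct continuation of [1] represents density matrices by correlations of spiking neurons [2]. The work closest to ours comes from approximation theory and tomography. The optimal error at given width is a manifold width in the sense of [3]. The standard method for such widths thresholds onto a low-dimensional set and embeds that set, which can cost a factor two in dimension [4–6]. For linear encoders with nonlinear decoders, the Gelfand numbers of Schatten classes give a width of order $d/\varepsilon^2$, with unspecified constants [7,8]. The order of magnitude of our upper bound is therefore known. For exact identification of states of rank at most $r$, about $4r(d-r)$ expectation values are necessary and sufficient [9,10]. That lower bound rests on non-immersion theorems [11,12], whose integrality argument we use below. Thresholding followed by such an exact code needs about $4d/\varepsilon^2$ neurons. To our knowledge, the construction that halves this number, the sharp law (1) for all continuous encoders, and the law (2) for chains are new. The construction borrows an idea from generic initial ideals [13], the degeneration to a fixed point of a triangular group.

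## Implementation

Let $\mathcal H$ be the space of hermitean $d\times d$ matrices and $\mathcal S\subset\mathcal H$ the set of density matrices. A network of width $m$ consists of a continuous encoder $E:\mathcal S\to\mathbb R^m$ and a continuous decoder $D:\mathbb R^m\to\mathcal H$. Its error for the gate $U$ is

$$
C=\max_{\rho\in\mathcal S}\big\|D(E(\rho))-U\rho U^\dagger\big\| , \tag{3}
$$

where $\|\cdot\|$ is the Frobenius norm. (The real representation used in [1] multiplies this norm by $\sqrt2$.) We write $\varepsilon_m$ for the infimum of $C$, and $m(\varepsilon)$ for the smallest $m$ with $\varepsilon_m\le\varepsilon$. Since $U$ can be absorbed into $D$, we may set $U=1$.

By universal approximation [14], $\varepsilon_m$ is unchanged if $E$ and $D$ are required to be finite networks of rectified linear units. One may also append the nearest-point projection onto the convex set $\mathcal S$. It does not increase $C$, and it serves the purpose of the "quantumness gate" of [1].

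Only the encoder has to be constructed. Suppose each fibre $E^{-1}(y)$ lies in an open ball of radius $\varepsilon$. By compactness, the same ball contains the fibres of all nearby codes. Averaging the centres with a partition of unity gives a continuous decoder on $E(\mathcal S)$ with $C<\varepsilon$, and Tietze's theorem extends it to $\mathbb R^m$.

Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\rho$, and put $\lambda_{d+1}=0$. Let $\pi_j$ be the projector onto the first $j$ eigenvectors, divided by $j$. Then

$$
\rho=\sum_{j=1}^d t_j\pi_j,\qquad t_j=j(\lambda_j-\lambda_{j+1})\ge0,\qquad \sum_jt_j=1 . \tag{4}
$$

Each term

$$
A_j(\rho)=t_j\pi_j=(\rho-\lambda_{j+1})_+-(\rho-\lambda_j)_+
$$

is well defined and continuous in $\rho$, where the subscript $+$ denotes the positive part. Since $\|\pi_j\|=j^{-1/2}$, terms with $j\ge R$ need not be stored. For the others we use the following code.

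**Proposition.** *Let $1\le R\le d$ be real, $M=\lceil R(2d-R)\rceil$ and $\delta>0$. There is a polynomial map $F:\mathcal H\to\mathbb R^M$ with the following property. For every integer $1\le j<R$ and every $y$, the normalized range projectors of all $X\ge0$ with rank $j$ and $F(X)=y$ lie in one ball of radius $R^{-1/2}+\delta$.*

The proof has four steps. We use the standard dimension theory of semialgebraic sets [15]. Dimensions of sets and orbits are real dimensions unless stated otherwise.

*Step 1: a generic code.* Hermitean matrices of rank $j$ form a manifold of dimension $j(2d-j)$. The unit-norm matrices of rank at most $R$ therefore form a set of dimension less than $M$. A generic linear map $L:\mathcal H\to\mathbb R^M$ has none of them in its kernel, and so is injective on matrices of rank at most $R/2$.

Let $q(X)$ be the elementary symmetric polynomial of degree $\lfloor R/2\rfloor+1$ in the eigenvalues. For $X\ge0$ it vanishes exactly when $\operatorname{rank}X\le R/2$. Put

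$$
F_0=L+qB,
$$

where $B:\mathcal H\to\mathbb R^M$ is a polynomial map of degree at most $d$. For every $B$, the map $F_0$ is injective on positive semidefinite matrices of rank at most $R/2$.

Now take $R/2<j<R$ and $2\le k\le d$, and let $X_1,\dots,X_k\ge0$ be distinct and of rank $j$. By interpolation the values $B(X_i)$ can be prescribed freely, and $q(X_i)\ne0$. Hence the equations $F_0(X_1)=\dots=F_0(X_k)$ impose $(k-1)M$ independent affine conditions on $B$. For generic $B$, the tuples solving them form a semialgebraic set of dimension at most

$$
z_{jk}=kj(2d-j)-(k-1)R(2d-R), \tag{5}
$$

which is empty if $z_{jk}<0$. We fix a $B$ that is generic for all $j,k$. The ranges of these tuples form a semialgebraic set $Z_{jk}\subset \mathrm{Gr}(j,d)^k$ with $\dim Z_{jk}\le z_{jk}$. Here $\mathrm{Gr}(j,d)$ is the Grassmannian of $j$-dimensional subspaces of $\mathbb C^d$.

*Step 2: degeneration.* Let $N$ be the group of complex upper triangular matrices with unit diagonal. We construct one sequence $g_\nu\in N$ such that, for all $j,k$, every limit point of the sets $g_\nu Z_{jk}$ has an $N$-orbit of dimension at most $z_{jk}$.

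Send a tuple of subspaces to the real line spanned by $pp^\dagger$, where $p$ is the tensor product of their Plücker vectors. This embeds $\mathrm{Gr}(j,d)^k$ equivariantly in a real projective space on which $N$ acts by unipotent linear maps. For nonempty $Z=Z_{jk}$ put $z=\dim Z$, and let $I$ be the space of real forms of degree $\ell$ that vanish on $Z$. The Zariski closure of $Z$ also has dimension $z$, so its Hilbert function gives $\operatorname{codim}I=O(\ell^z)$. Fix $\ell$ so large that

$$
\operatorname{codim}I<\binom{\ell+z+1}{z+1}. \tag{6}
$$

Through their own Plücker vectors, the finitely many spaces $I$ define a point in a product of real projective spaces, again with a unipotent action of $N$.

The orbit closure of this point contains a fixed point. To see this, choose a chain of connected normal subgroups $1=N_0\subset N_1\subset\dots\subset N$ with one-dimensional quotients. Suppose $x$ is fixed by $N_{i-1}$, and let $Y$ generate $N_i/N_{i-1}$. Since $e^{tY}$ acts polynomially in $t$, the limit of $e^{tY}x$ for $t\to\infty$ exists. It is fixed by all $e^{tY}$ and, by normality, by $N_{i-1}$. Induction on $i$ gives the fixed point.

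We thus obtain a sequence $g_\nu$ with $g_\nu I\to I_\infty$ for all $j,k$. Each $I_\infty$ is $N$-invariant and has the same codimension as $I$. The forms in $g_\nu I$ vanish on $g_\nu Z$. Hence those in $I_\infty$ vanish at every limit point, and by invariance on its whole orbit.

If that orbit had dimension greater than $z$, some $z+1$ affine coordinates would map a piece of it onto an open subset of $\mathbb R^{z+1}$. Their monomials of degree at most $\ell$, once homogenized, would be linearly independent modulo $I_\infty$. This contradicts (6).

*Step 3: a large span forces a large orbit.* Let $(V_1,\dots,V_k)\in\mathrm{Gr}(j,d)^k$ span a subspace $S$ of complex dimension $s$. We show that

$$
\dim N\!\cdot\!(V_1,\dots,V_k)\;\ge\; s(s-2j)+\frac{s^2}{k}. \tag{7}
$$

The standard flag of $\mathbb C^d$ induces complete flags on $S$ and on each $V_i$. The endomorphisms of $S$ that strictly lower its flag form a space of complex dimension $s(s-1)/2$. Each extends to an element of the Lie algebra of $N$: take a basis adapted to the standard flag that contains a basis of $S$, and extend by zero.

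We count those endomorphisms that preserve every $V_i$. They strictly lower the flag of each $V_i$. Choose a flag-adapted basis in each $V_i$, and select from these vectors a basis of $S$, with $b_i$ vectors taken from $V_i$. The image of the $l$-th basis vector of $V_i$ lies in a fixed space of dimension $l-1$. The number of free complex parameters is thus at most

$$
\sum_{i=1}^k\big[(j-1)+\dots+(j-b_i)\big]=sj-\sum_i\frac{b_i(b_i+1)}2\le sj-\frac{s^2}{2k}-\frac s2 .
$$

Subtracting this from $s(s-1)/2$ and doubling gives (7).

*Step 4: the radius.* Let $R/2<j<R$. We claim that every limit tuple of step 2 satisfies

$$
s\le\frac{jR}{R-j}. \tag{8}
$$

Suppose instead that $s(R-j)>jR$. Since $j>R/2$, this gives $s>R$ and $s>2j$. Since $s\le kj$, it also gives $k(R-j)>R$. The coefficient of $d$ in (5) is then negative, and $s\le d$ implies

$$
z_{jk}\le s^2-k(s-j)^2+(k-1)(s-R)^2 .
$$

The assumption can be rewritten as $s-R<s(s-2j)/(s-j)$. With $0<s(s-2j)<(s-j)^2$ it yields

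$$
(s-R)^2<s(s-2j)=(s-j)^2-j^2 .
$$

Therefore $z_{jk}\le 2sj-kj^2\le s^2/k$. By (7) the orbit has dimension strictly greater than $s^2/k$. This contradicts step 2 and proves (8).

Put $c=1/j-1/R$. Then $0<c<1/R$, and (8) reads $s\le1/c$. Let $\Pi_S$ be the projector onto $S$, and $\pi$ the normalized projector onto any $j$-dimensional subspace of $S$. The nonzero eigenvalues of $\pi-c\,\Pi_S$ are $1/R$, with multiplicity $j$, and $-c$, with multiplicity $s-j$. Hence

$$
\|\pi-c\,\Pi_S\|^2\le\frac{j}{R^2}+\Big(\frac1c-j\Big)c^2=\frac1R,\qquad \|\pi-c\,\Pi_S\|_\infty\le\frac1R . \tag{9}
$$

We now show that $F_\nu(X)=F_0\big(g_\nu^{-1}X(g_\nu^{-1})^\dagger\big)$ has the required property for large $\nu$. For $j\le R/2$ it is injective on the matrices in question. Suppose the property fails for some $j>R/2$ and infinitely many $\nu$. Along a subsequence, the closures of the offending sets of ranges converge in the Hausdorff metric to a set $\mathcal A\subset\mathrm{Gr}(j,d)$.

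Choose $k\le d$ distinct members of $\mathcal A$ that span the same space $S$ as all of $\mathcal A$. If $k=1$, then $\mathcal A$ is a single point. Otherwise the chosen tuple is a limit point of $g_\nu Z_{jk}$, and (8) and (9) apply. In both cases the normalized projectors of $\mathcal A$ lie in a ball of radius $R^{-1/2}$. The offending sets then lie within radius $R^{-1/2}+\delta$ for large $\nu$, a contradiction. This proves the proposition. ∎

It remains to let all ranks share the same $M$ neurons. We do this by giving them widely separated weights $\eta_i>0$. With $J=\lceil R\rceil-1$, define for $j\le J$

$$
E_j(\rho)=\Big(t_1,\dots,t_J,\;F\Big(\sum_{i\le j}\eta_iA_i(\rho)\Big)\Big). \tag{10}
$$

Call such an encoder *$i$-accurate* if on each fibre the values of $A_i$ lie in an open ball of radius $t_i(R^{-1/2}+\delta)+\delta$.

The encoder $E_j$ is $j$-accurate for any positive weights. If $t_j=0$, then $A_j=0$ on the fibre. If $t_j>0$, the argument of $F$ has rank $j$ and the same range as $\pi_j$, so the proposition applies.

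Accuracy survives sufficiently small uniform changes of the last $M$ coordinates. Otherwise there would be perturbations tending to zero, with violating fibres over codes $y_\nu\to y$. By compactness these fibres accumulate only on the unperturbed fibre over $y$. The values of $A_i$ on that fibre form a compact subset of an admissible open ball. The same centre then works for the perturbed fibres at large $\nu$, a contradiction.

Now set $\eta_1=1$, and choose each $\eta_{j+1}$ so small that $E_{j+1}$ remains $i$-accurate for all $i\le j$. The final encoder $E_J$ is $i$-accurate for all $i\le J$. The remaining terms of (4) have $i\ge R$. Their sum has norm at most $R^{-1/2}\big(1-\sum_{i\le J}t_i\big)$, and this bound is constant on each fibre. Adding centres and radii, we find that each fibre lies in an open ball of radius $R^{-1/2}+d\delta$. Since $\delta$ is arbitrary,

$$
\varepsilon_{M+J}\le R^{-1/2},\qquad M+J<R(2d-R)+R+1 . \tag{11}
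$$

## Results

For $\varepsilon\ge d^{-1/2}$, equation (11) is the upper bound in (1). For smaller $\varepsilon$ one stores all $d^2-1$ parameters. We next show that no continuous network does substantially better.

A traceless $Y\in\mathcal H$, $Y\neq0$, defines two orthogonal states $\rho_\pm=Y_\pm/\operatorname{tr}Y_\pm$ from its positive and negative parts. The map

$$
\phi(Y)=E(\rho_+)-E(\rho_-) \tag{12}
$$

is continuous and odd. The difference $\rho_+-\rho_-$ has trace norm 2 and the same rank as $Y$. Its Frobenius norm is therefore at least $2(\operatorname{rank}Y)^{-1/2}$. If $\phi(Y)=0$, both states receive the same output, and

$$
C\ge(\operatorname{rank}Y)^{-1/2}. \tag{13}
$$

For $m\le d^2-2$, the Borsuk–Ulam theorem gives a zero of $\phi$ on the sphere of traceless matrices. Thus $\varepsilon_m\ge d^{-1/2}$, which proves $m(\varepsilon)=d^2-1$ for $\varepsilon<d^{-1/2}$.

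For larger errors we need a zero of low rank. Let $\alpha(i)$ count the ones in the binary expansion of $i$, and put

$$
\beta=\sum_{i=0}^{r-1}\big(Q-2\alpha(i)\big)\le\min(rQ,\;d-1).
$$

The second bound holds because, among $0,\dots,r-1$, the zeros in binary position $l$ outnumber the ones by at most $2^l$.

**Lemma.** *Let $1\le r\le d/2$. Suppose a continuous map from the unit tangent vectors of $\mathrm{Gr}(r,d)$ to $\mathbb R^m\setminus\{0\}$ is odd in each tangent space. Then $m\ge4r(d-r)-2\beta-1$.*

This is the obstruction of [11,12], and we derive it in the form needed here. Write $\Gamma=\mathrm{Gr}(r,d)$. Its tangent bundle $T$ has complex rank $w=r(d-r)$ and Chern roots $x_i$. Put $a=\lceil m/2\rceil$. After normalization and radial extension, the given map becomes a proper fibre-preserving map $T\to\Gamma\times\mathbb C^a$. It is equivariant for the group $\mathbb Z_2$ acting by $-1$ on the fibres.

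By the Thom isomorphism in equivariant K-theory [16], the Thom class of $\Gamma\times\mathbb C^a$ pulls back to a multiple of the Thom class of $T$. Restrict this identity to the zero section, and evaluate characters at the generator of $\mathbb Z_2$. This gives $2^a=\xi\cdot\sum_i\Lambda^iT^*$ for some $\xi\in K(\Gamma)$, and hence

$$
\operatorname{ch}\xi=2^a\prod_i(1+e^{-x_i})^{-1}.
$$

Let $h$ be the first Chern class of the Plücker line bundle. By Riemann–Roch integrality [17], the following number is an integer:

$$
\int_\Gamma \operatorname{ch}\xi\;e^h\operatorname{Td}T=2^a\int_\Gamma e^h\prod_i\frac{x_i}{1-e^{-2x_i}}=2^a\int_\Gamma e^{h/2}\operatorname{Td}T=2^a\chi(\tfrac12). \tag{14}
$$

The second equality follows by rescaling the part of degree $w$. Here $\chi$ is the Hilbert polynomial of $\Gamma$, given by Weyl's dimension formula as

$$
\chi(t)=\prod_{i=0}^{r-1}\prod_{b=1}^{d-r}\frac{t+i+b}{i+b}.
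$$

The exponent of 2 in $l!$ is $l-\alpha(l)$, and $\alpha(d-1-i)=Q-\alpha(i)$. The exponent of 2 in $\chi(\frac12)$ is therefore

$$
-w-\sum_{i=0}^{r-1}\big[d-r-\alpha(d-r+i)+\alpha(i)\big]=-2w+\beta .
$$

Thus $a\ge2w-\beta$, and $m\ge2a-1$ proves the lemma. ∎

The tangent vectors of $\Gamma$ at a projector $P$ are the hermitean matrices $Y$ with $PYP=(1-P)Y(1-P)=0$. They are traceless and have rank at most $2r$. Let $\varepsilon\ge d^{-1/2}$, and for this argument take $r$ to be the largest integer with $2r<R$. If $r=0$, the lower bound in (1) is trivial. Otherwise $\varepsilon_m\le\varepsilon$ provides a network with $C<(2r)^{-1/2}$. By (13), its map $\phi$ has no zero on the unit tangent vectors. The lemma and $2r\ge R-2$ give

$$
m\ge4r(d-r)-2d\ge(R-2)(2d-R+2)-2d\ge R(2d-R)-6d .
$$

This completes the proof of (1).

The saving requires nonlinearity. Haar-random pure states have variance $1/[d(d+1)]$ in each of the $d^2-1$ traceless directions, and their covariance is isotropic. The output of an affine decoder lies in an affine subspace of dimension at most $m$. The linear architecture of [1] therefore needs

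$$
m\ge d^2-1-\varepsilon^2d(d+1). \tag{15}
$$

For 20 qubits and $\varepsilon=0.1$, this exceeds $10^{12}$ neurons. Equation (1) places the true optimum between $2.03\times10^8$ and $2.10\times10^8$.

The law (1) holds for every Schatten norm with $2\le p\le\infty$, with $R=\min(d,\varepsilon^{-p/(p-1)})$. Indeed, interpolating between the two bounds (9) gives the radius $R^{1/p-1}$, and $\|\pi_i\|_p\le R^{1/p-1}$ for $i\ge R$. Hölder's inequality replaces (13) by $C\ge(\operatorname{rank}Y)^{1/p-1}$. The rest of the proof is unchanged. In trace distance, by contrast, the orthogonal pair found above forces an error of at least $1/2$ for every $m<d^2-1$.

We now turn to chains. Fix a set of gates whose products are dense in the unitary group up to phases, such as the Hadamard, CNOT and $\pi/8$ gates. A network is closed if each gate $U$ in the set has a layer $G_U$ with

$$
G_U(E(\rho))=E(U\rho U^\dagger)\qquad\text{for all }\rho\in\mathcal S. \tag{16}
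$$

Any chain $D\circ G_{U_n}\circ\dots\circ G_{U_1}\circ E$ then has the same worst-case error as $D\circ E$. We define $m_c(\varepsilon)$ like $m(\varepsilon)$, with the infimum taken over closed networks. Some condition of this kind is needed, since one extra neuron of unlimited precision could otherwise just record a list of gates from a finite set.

Take $r$ as in (2), with $r=0$ if no admissible integer exists. For $r=d/2$ the upper bound follows by storing the whole matrix. For $r<d/2$ define

$$
X=(\rho-\lambda_{r+1})_+,\qquad E(\rho)=L(X),\qquad D(L(X))=X+\frac{1-\operatorname{tr}X}{d}\,\mathbb 1 . \tag{17}
$$

Here $L$ is a generic linear map to $\mathbb R^{4r(d-r)}$. As in step 1, its kernel contains no nonzero matrix of rank at most $2r$. By compactness, $|L(X-X')|\ge\kappa\|X-X'\|$ for some $\kappa>0$ and all $X,X'$ of rank at most $r$. So $D$ and the layers $G_U(L(X))=L(UXU^\dagger)$ are well defined and continuous on the codes, and (16) holds. By (4), the error is

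$$
\Big\|\sum_{j>r}t_j\Big(\pi_j-\frac{\mathbb 1}{d}\Big)\Big\|\le\Big(\frac1{r+1}-\frac1d\Big)^{1/2}\le\varepsilon . \tag{18}
$$

This proves the upper bound in (2).

The network (17) is exact for all states of rank at most $r$, and its output is always a density matrix. Encoding an output returns the same code. Complete blocks $D\circ G_U\circ E$ can therefore be concatenated as in [1], without growth of the error. Hardware errors grow at most linearly. If the neurons are perturbed $n$ times by vectors of length at most $\tau$, and are read each time as the nearest valid code, the final error is at most $\varepsilon+2n\tau/\kappa$. This follows because the gates act isometrically on $X$.

For the lower bound let $r\ge1$, and consider a closed network with $C^2<1/r-1/d$. By (16), the relation $E(\rho)=E(\sigma)$ is preserved by every gate. By continuity it is preserved by every unitary. Fix a normalized projector $\pi$ of rank $r$. The unitaries with $E(U\pi U^\dagger)=E(\pi)$ form a closed subgroup $H$, which contains $K=U(r)\times U(d-r)$. The group $K$ acts irreducibly on the real tangent space of $\Gamma=U(d)/K$. Hence either $H=U(d)$, or $H/K$ is discrete.

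In the first case all normalized projectors of rank $r$ share one code. Their mean squared distance from any output is at least $1/r-1/d$, which is excluded. In the second case, invariance gives a $\tau>0$ such that distinct points of $\Gamma$ at distance less than $\tau$ always have different codes. With the Riemannian exponential map and a small $\theta>0$, the map

$$
v\mapsto E(\exp\theta v)-E(\exp(-\theta v))
$$

is then odd and nowhere zero on unit tangent vectors. The lemma and $\beta\le rQ$ give the lower bound in (2).

For $1\ll\varepsilon^{-2}\ll d$ one has $r\simeq\varepsilon^{-2}$, and (1) and (2) become

$$
m\simeq\frac{2\cdot2^Q}{\varepsilon^2},\qquad m_c\simeq\frac{4\cdot 2^Q}{\varepsilon^2}. \tag{19}
$$

Finally, (17) with $r=d/2-1$ uses $d^2-4$ neurons and has error at most $d^{-1/2}$. Together with the Borsuk–Ulam bound, this shows that $\varepsilon_m=d^{-1/2}$ exactly for $d^2-4\le m\le d^2-2$. For two qubits the optimal error is zero at $m=15$ and exactly $1/2$ at $m=12,13,14$, both for single gates and for closed chains. No choice of depth or continuous activation function removes the breakdown observed in [1].

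## Summary and Outlook

The critical bottleneck of 15 neurons is one point of the general law (1), which holds for all qubit numbers, error tolerances and continuous architectures. Nonlinear networks reduce the width from order $4^Q$ to order $2^Q/\varepsilon^2$, with leading coefficient 2. If the gates must act on the code itself, the coefficient is 4, and circuits of any length can be emulated.

These results concern the width of the bottleneck only. They do not bound the size of the other layers or the training time, and they do not give an efficient simulation of quantum computers. The code (10) uses widely separated weights and may need very high precision. It remains open whether the coefficient 2 can be reached with moderate Lipschitz constants, and whether training finds such codes. The term of order $d$ in (1), which matters when $\varepsilon$ is not small, is also undetermined.
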